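\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sM}{\mathsf M}
\newcommand{\sB}{\mathsf B}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Tightness and the Gibbs property for the Bessel line ensemble]{A short proof of tightness and the Gibbs property\\ for the Bessel line ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu proved that $N$ non-intersecting squared Bessel processes are tight under the hard edge scaling, and that every subsequential limit has the squared Bessel Gibbs property. We give a short proof for all indices $\alpha\ge0$. The Cauchy--Schwarz inequality and two classical Laguerre integrals show that, on a compact interval, the lowest $k$ curves have a density bounded uniformly in $N$ with respect to $k$ independent squared Bessel processes. Tightness is then immediate, and the Gibbs property follows from Bayes' formula.
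\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorem}

Fix a real $\alpha\ge0$. By BESQ we mean the squared Bessel process of index $\alpha$, which solves $dY=(2\alpha+2)\,dt+2\sqrt Y\,dB$. It is positive after its starting time; see \cite[Ch.~XI]{RY} for this process and its bridges. Let $W_m=\{x\in\R^m:0<x_1<\dots<x_m\}$. For $x\in W_m$, $\gamma>-1$ and $t>0$, put $|x|=\sum_ix_i$ and
\[
\Delta(x)=\prod_{i<j}(x_j-x_i),\qquad
w_{\gamma,t}(x)=\Delta(x)^2\prod_{i=1}^m x_i^\gamma e^{-x_i/(2t)},\qquad
Z_{m,\gamma}(t)=\int_{W_m}w_{\gamma,t}(x)\,dx .
\]
Let $O_m$ be the set of continuous paths that stay in $W_m$ throughout the time interval under consideration.

The \emph{non-intersecting squared Bessel process} $Y^N$ is the Doob transform by $\Delta$ of $N$ independent BESQs killed at their first collision, started from the origin \cite{KO,KT}. That is, it is the continuous Markov process with $Y^N(0)=0$ and the following two properties.
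\begin{itemize}
\item[(D1)] For each $t>0$, the vector $Y^N(t)$ has density $w_{\alpha,t}/Z_{N,\alpha}(t)$ on $W_N$.
\item[(D2)] For $0<a<b$, given $Y^N(a)=x$, the law of $Y^N|_{[a,b]}$ has density $\one_{O_N}(\omega)\,\Delta(\omega(b))/\Delta(x)$ with respect to the law of $N$ independent BESQs started from $x$ at time $a$.
\end{itemize}
Its hard edge scaling is
\[
\cL^N_i(t)=4N\,Y^N_i\Big(1+\frac t{4N}\Big),\qquad 1\le i\le N,\quad t\ge-4N .
\]
We extend $\cL^N$ by zero to an element of $C(\N\times\R)$, with the topology of locally uniform convergence. The choice of extension plays no role.

A random element $\cL$ of $C(\N\times\R)$ has the \emph{squared $\alpha$-Bessel Gibbs property} if the following holds for every $K=\{k_1,\dots,k_2\}\subset\N$ and all $\ell<r$. Given the values of $\cL$ outside $K\times(\ell,r)$, the curves $(\cL_i|_{[\ell,r]})_{i\in K}$ are independent BESQ bridges from $\cL_i(\ell)$ to $\cL_i(r)$, conditioned on the event
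\begin{equation}\label{eq:avoid}
\cL_{k_1-1}<\cL_{k_1}<\dots<\cL_{k_2}<\cL_{k_2+1}\quad\text{on }[\ell,r],
\end{equation}
where $\cL_0\equiv0$. It is part of the property that, almost surely, the bridges satisfy \eqref{eq:avoid} with positive probability.

\begin{theorem}[Wu {\cite[Theorem 1.1]{Wu}}]\label{thm:main}
Let $\alpha\ge0$.
\begin{itemize}
\item[(i)] The sequence $(\cL^N)_{N\ge1}$ is tight in $C(\N\times\R)$.
\item[(ii)] Every subsequential limit $\cL^\infty$ has the squared $\alpha$-Bessel Gibbs property, and almost surely $0<\cL^\infty_1(t)<\cL^\infty_2(t)<\cdots$ for all $t\in\R$.
\end{itemize}
\end{theorem}

\subsection{Previous work}

To my knowledge, the only earlier proof of the whole theorem is the one in the 50-page paper \cite{Wu}. It adapts the method of Corwin and Hammond \cite{CH}, takes the hard edge limit of the Laguerre ensemble as an input, and has four stages.
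\begin{enumerate}
\item A monotone coupling of avoiding Bessel bridges is built from Glauber dynamics, a discrete approximation, and inequalities for modified Bessel functions.
\item The curves are bounded above and below on intervals. This uses small-gap asymptotics for the Bessel point process, and a two-curve argument to cover $\alpha=0$.
\item The probability of \eqref{eq:avoid} is bounded below by two inductive resampling arguments.
\item The Gibbs property is passed to the limit, using a coupling of Bessel bridges that is continuous in the endpoints.
\end{enumerate}

Other routes to tightness of line ensembles have appeared since. Wu \cite{WuOT} uses optimal transport to bound the modulus of continuity of log-concave perturbations of Brownian motion, and lists the Bessel line ensemble among the examples. Dimitrov, Sarieddine, Yang and Zhou \cite{DSYZ} give a tightness criterion for determinantal ensembles, based on estimates for two-time correlation kernels. Both methods need separate one-time control, and neither by itself yields part (ii).

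\subsection{What is new}

We deduce both parts of Theorem~\ref{thm:main} from one stronger statement. Fix $k,T\in\N$, and let $\xi=(\xi_1,\dots,\xi_k)$ be the coordinate process on $C([-T,T],\R^k)$. On this space:
\begin{itemize}
\item $\mu_N$ is the law of $(\cL^N_1,\dots,\cL^N_k)|_{[-T,T]}$;
\item $\sQ$ is the law of $k$ independent BESQs, each started at time $-T$ from the probability density proportional to $x^\alpha e^{-x/(100k)}$ on $(0,\infty)$;
\item $\cG$ is the $\sigma$-field generated by the vectors $\xi(-T)$ and $\xi(T)$ and the whole curve $\xi_k$.
\end{itemize}
Throughout, $C$ denotes a finite constant that depends only on $\alpha,k,T$ and may change from one occurrence to the next.

\begin{theorem}\label{thm:density}
For every $N\ge\max(2k,T)$ there is a $\cG$-measurable function $h_N$ such that
\begin{equation}\label{eq:density}
d\mu_N=h_N\,\one_{O_k}\,d\sQ,\qquad 0\le h_N\le C .
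\end{equation}
The same holds with $N=\infty$ for every subsequential limit $\cL^\infty$.
\end{theorem}

Theorem~\ref{thm:density} appears to be new, both for finite $N$ and in the limit. At the soft edge, Dauvergne \cite{Dau} obtained bounded Brownian densities for the Airy line ensemble, using its Gibbs property. Tassopoulos and Sarkar \cite{TS} bound the density of the top curve of a finite Dyson Brownian motion, with constants that depend on the number of curves. Here the bound is uniform in $N$ and comes first, and the Gibbs property is a consequence.

The idea is to integrate out the upper $N-k$ curves. They form a copy of $Y^{N-k}$, which is weighted at the two end times and required to stay above the $k$th curve. We drop this requirement and separate the two times by Cauchy--Schwarz. What remains is a one-time Laguerre integral in which the powers of $N$ cancel.

None of the stages (1)--(4) is needed, and we use no correlation kernel and no random matrix limit theorem. Apart from the definition of $Y^N$ and textbook analysis and probability, the only inputs are the identities \eqref{eq:Z} and \eqref{eq:Heine} below.

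\section{A one-time estimate}

The first identity is the normalization of the Laguerre ensemble. For $\gamma>-1$,
\begin{equation}\label{eq:Z}
Z_{m,\gamma}(t)=(2t)^{m(m+\gamma)}\prod_{j=1}^m\Gamma(j)\,\Gamma(j+\gamma).
\end{equation}
The second is Heine's formula for the Laguerre weight. For $\gamma>0$ and $z\ge0$,
\begin{equation}\label{eq:Heine}
\frac1{Z_{m,\gamma}(t)}\int_{W_m}\prod_{j=1}^m\Big(1+\frac z{u_j}\Big)\,w_{\gamma,t}(u)\,du
=\sum_{j=0}^m\binom mj\frac{(z/(2t))^j}{\gamma(\gamma+1)\cdots(\gamma+j-1)} .
\end{equation}
Both are classical; see \cite[\S2.2 and \S5.1]{Sz}. The product in \eqref{eq:Z} is the product of the squared norms of the first $m$ monic Laguerre polynomials. In \eqref{eq:Heine} the integrand equals $\prod_j(u_j+z)\,w_{\gamma-1,t}(u)$, so the integral is a constant multiple of the Laguerre polynomial $L_m^{(\gamma-1)}(-z/(2t))$, and setting $z=0$ fixes the constant.

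If $\gamma\ge1$, the right side of \eqref{eq:Heine} is at most
\begin{equation}\label{eq:Heinebound}
\sum_{j\ge0}\frac{(mz/(2t))^j}{(j!)^2}
\le\Big(\sum_{j\ge0}\frac{(mz/(2t))^{j/2}}{j!}\Big)^2
=\exp\Big(2\sqrt{mz/(2t)}\Big).
\end{equation}

From now on $N\ge2k$ and $n=N-k$. For $x\in W_k$ and $v\in W_n$, define
\[
R(x,v)=\Delta(x)\prod_{i=1}^k\prod_{j=1}^n(v_j-x_i)_+\,,\qquad
\kappa(t)=\frac{Z_{n,\alpha}(t)}{Z_{N,\alpha}(t)} .
\]
Thus $\Delta(x,v)=R(x,v)\,\Delta(v)$ if $v_1>x_k$, and $R(x,v)=0$ otherwise.

\begin{lemma}\label{lem:onetime}
For all $t\in[3N,5N]$ and $x\in W_k$,
\[
\kappa(t)\,\E\big[R(x,Y^n(t))^2\big]\le Ce^{-x_k/50}.
\]
\end{lemma}

\begin{proof}
Put $\gamma=\alpha+2k>1$ and $s=x_k/2$. Since
$R(x,v)^2\le x_k^{k(k-1)}\,\one\{v_1>2s\}\prod_jv_j^{2k}$,
property (D1) gives
\[
\kappa(t)\,\E\big[R(x,Y^n(t))^2\big]\le\frac{x_k^{k(k-1)}}{Z_{N,\alpha}(t)}\,I,
\qquad\text{where}\quad I=\int_{W_n\cap\{v_1>2s\}}w_{\gamma,t}(v)\,dv .
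\]
Substitute $v_j=u_j+s$, the usual shift in computations of the smallest Laguerre eigenvalue (see \cite{FH}). Then $\Delta(v)=\Delta(u)$ and $s/u_j<1$. By convexity, $(1+\theta)^\gamma\le1+2^\gamma\theta$ for $0\le\theta\le1$. Therefore
\[
w_{\gamma,t}(v)\le e^{-\sigma}\prod_{j=1}^n\Big(1+\frac{2^\gamma s}{u_j}\Big)\,w_{\gamma,t}(u),
\qquad\text{where}\quad\sigma=\frac{ns}{2t}\in\Big[\frac{x_k}{40},\frac{x_k}{12}\Big].
\]
Enlarging the domain of $u$ to $W_n$ and applying \eqref{eq:Heine} and \eqref{eq:Heinebound}, we get
\[
I\le Z_{n,\gamma}(t)\exp\big(-\sigma+2\sqrt{2^\gamma\sigma}\big)
\le Z_{n,\gamma}(t)\exp\big(-x_k/40+C\sqrt{x_k}\big).
\]
Next, $n(n+\gamma)-N(N+\alpha)=-k(k+\alpha)$, so \eqref{eq:Z} gives
\[
\frac{Z_{n,\gamma}(t)}{Z_{N,\alpha}(t)}
=\prod_{j=1}^{2k}\frac1{\Gamma(j+\alpha)}\;
\prod_{i=1}^k\frac{\Gamma(N+i+\alpha)}{(2t)^{k+\alpha}\,\Gamma(N+i-k)}\le C .
\]
The inequality holds because $t\ge3N$ and $\Gamma(N+i+\alpha)/\Gamma(N+i-k)\sim N^{k+\alpha}$ as $N\to\infty$. Altogether, the quantity in the lemma is at most
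\[
Cx_k^{k(k-1)}\exp\big(-x_k/40+C\sqrt{x_k}\big)\le Ce^{-x_k/50}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:density}}

Let $N\ge\max(2k,T)$, and put $a=4N-T$ and $b=4N+T$. Both lie in $[3N,5N]$. By (D1), (D2) and BESQ scaling, $cY^N(\cdot/c)$ has the same law as $Y^N$ for every $c>0$. Taking $c=4N$ shows that $\cL^N$ has the law of $Y^N(4N+\cdot)$. We identify $[-T,T]$ with $[a,b]$ by translation, so that $\mu_N$ is the law of the lowest $k$ curves of $Y^N$ on $[a,b]$.

Let $\sM$ be the $\sigma$-finite measure on $C([a,b])$ obtained by starting a BESQ at time $a$ from the measure $x^\alpha\,dx$ on $(0,\infty)$. By (D1) and (D2), for every $m\ge1$ the law of $Y^m|_{[a,b]}$ is
\begin{equation}\label{eq:pathlaw}
\frac{e^{-|\omega(a)|/(2a)}}{Z_{m,\alpha}(a)}\,
\Delta(\omega(a))\,\Delta(\omega(b))\,\one_{O_m}(\omega)\;\sM^{\otimes m}(d\omega).
\end{equation}

\medskip
\noindent\emph{Step 1: integrate out the upper curves.}
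Take $m=N$ and write $\omega=(\xi,\eta)$, where $\xi$ consists of the first $k$ curves and $\eta$ of the other $n$. Then $\omega\in O_N$ if and only if $\xi\in O_k$, $\eta\in O_n$ and $\eta_1>\xi_k$ on $[a,b]$. In that case $\Delta(\omega(t))=R(\xi(t),\eta(t))\,\Delta(\eta(t))$.

Integrate over $\eta$, using Tonelli's theorem and \eqref{eq:pathlaw} with $m=n$. This gives $d\mu_N=g\,\one_{O_k}\,d\sM^{\otimes k}$, where, with $x=\xi(a)$ and $y=\xi(b)$,
\begin{equation}\label{eq:g}
g(\xi)=\kappa(a)\,e^{-|x|/(2a)}\;
\E\Big[R(x,Y^n(a))\,R(y,Y^n(b))\,\one\{Y^n_1>\xi_k\text{ on }[a,b]\}\Big].
\end{equation}
The expectation is over $Y^n$, and we set $g=0$ unless $x,y\in W_k$. The function $g$ depends only on $x$, $y$ and $\xi_k$, so it is $\cG$-measurable.

\medskip
\noindent\emph{Step 2: apply Cauchy--Schwarz.}
Bound the exponential and the indicator in \eqref{eq:g} by $1$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:onetime}, at times $a$ and $b$, give
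\[
g(\xi)\le\kappa(a)\,\E\big[R(x,Y^n(a))^2\big]^{1/2}\,\E\big[R(y,Y^n(b))^2\big]^{1/2}
\le C\Big(\frac{\kappa(a)}{\kappa(b)}\Big)^{1/2}e^{-(x_k+y_k)/100}.
\]
By \eqref{eq:Z},
\[
\frac{\kappa(a)}{\kappa(b)}=\Big(\frac ba\Big)^{k(N+n+\alpha)}
\le\Big(1+\frac TN\Big)^{k(2N+\alpha)}\le C .
\]
Since $|x|\le kx_k$, we conclude that $g\le Ce^{-|x|/(100k)}$. The measure $\sQ$ is $e^{-|x|/(100k)}\,\sM^{\otimes k}$ times a positive constant that depends only on $\alpha$ and $k$. This proves \eqref{eq:density}.

\medskip
\noindent\emph{Step 3: pass to the limit.}
Suppose $\cL^N$ converges in law to $\cL^\infty$ along a subsequence, so that $\mu_N\to\mu_\infty$ weakly. The $\cG$-measurable functions with values in $[0,C]$ form a bounded, closed, convex subset of the Hilbert space $L^2(\sQ)$. Hence, along a further subsequence, $h_N$ converges weakly in $L^2(\sQ)$ to a function $h_\infty$ in this set. For every bounded continuous $F$,
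\[
\int F\,d\mu_\infty=\lim_N\int(F\one_{O_k})\,h_N\,d\sQ=\int F\,\one_{O_k}h_\infty\,d\sQ .
\]
Thus $d\mu_\infty=h_\infty\one_{O_k}\,d\sQ$. \qed

\section{Proof of Theorem~\ref{thm:main}}

\noindent\emph{(i) Tightness.}
It suffices to show that $(\mu_N)$ is tight for each $k$ and $T$. The probability measure $\sQ$ is tight, as it lives on a Polish space, and it does not depend on $N$. By Theorem~\ref{thm:density}, $\mu_N\le C\sQ$ for all but finitely many $N$. Hence $(\mu_N)$ is tight.

\medskip
\noindent\emph{(ii) Ordering and the Gibbs property.}
Theorem~\ref{thm:density} gives $\mu_\infty(O_k)=1$ for all $k$ and $T$. So the curves of $\cL^\infty$ are almost surely positive and strictly ordered at all times.

Fix $K=\{k_1,\dots,k_2\}$ and $\ell<r$, and let $F$ be a bounded Borel function of the curves on $K\times[\ell,r]$. Take integers $k>k_2$ and $T>\max(|\ell|,|r|)$. Let $\cE=\cE_{k,T}$ be the $\sigma$-field on $C([-T,T],\R^k)$ generated by the values $\xi_i(t)$ with $(i,t)\notin K\times(\ell,r)$. By the choice of $k$ and $T$, we have $\cG\subset\cE$.

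Put $\xi_0\equiv0$ and let $A$ be the event \eqref{eq:avoid} for $\xi$. Then $O_k=A\cap A'$, where $A'\in\cE$ imposes those inequalities $\xi_i(t)<\xi_{i+1}(t)$, $0\le i<k$, that involve no point of $K\times(\ell,r)$. Therefore
\[
\frac{d\mu_\infty}{d\sQ}=D:=(h_\infty\one_{A'})\,\one_A,
\qquad\text{and }h_\infty\one_{A'}\text{ is $\cE$-measurable.}
\]

Under $\sQ$ the curves are independent Markov processes. So their conditional law on $K\times[\ell,r]$ given $\cE$ is the law $\sB$ of independent BESQ bridges from $\xi_i(\ell)$ to $\xi_i(r)$, $i\in K$. Bayes' formula says that, $\mu_\infty$-almost surely, $\E_\sQ[D\mid\cE]>0$ and $\E_{\mu_\infty}[F\mid\cE]=\E_\sQ[FD\mid\cE]/\E_\sQ[D\mid\cE]$. The factor $h_\infty\one_{A'}$ cancels, and we obtain
\begin{equation}\label{eq:gibbs}
\sB(A)>0\quad\text{and}\quad
\E_{\mu_\infty}[F\mid\cE_{k,T}]=\frac{\E_\sB[F\one_A]}{\sB(A)}
\qquad\mu_\infty\text{-almost surely.}
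\end{equation}
Under $\sB$, the neighbouring curves $\xi_{k_1-1}$ and $\xi_{k_2+1}$ are held fixed.

The ratio in \eqref{eq:gibbs} is a function of the endpoints and these two curves, and it does not depend on $k$ or $T$. Now let $k=T\to\infty$. The $\sigma$-fields $\cE_{k,T}$, viewed on $C(\N\times\R)$, increase and generate the $\sigma$-field of all values outside $K\times(\ell,r)$. By martingale convergence, \eqref{eq:gibbs} holds for $\cL^\infty$ with this $\sigma$-field in place of $\cE_{k,T}$. This is the squared $\alpha$-Bessel Gibbs property. \qed

\section{Two remarks}

\noindent\emph{Identification of the limit.}
The finite-dimensional distributions of $\cL^N$ are known to converge to those given by the extended Bessel kernel \cite[\S11.7.3]{For}. We have not used this fact. Combined with Theorem~\ref{thm:main}, exactly as in \cite[Corollary 1.2]{Wu}, it shows that the whole sequence converges to the Bessel line ensemble. Theorem~\ref{thm:density} adds that the lowest $k$ curves of this ensemble on $[-T,T]$ have a bounded density with respect to $\sQ$.

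\medskip
\noindent\emph{Negative indices.}
The proof also covers $-1<\alpha<0$, a range not treated in \cite{Wu}. In this range BESQ is taken to reflect at $0$. The process $Y^N$ is again given by (D1) and (D2), with $O_m$ now requiring only $\omega_1<\dots<\omega_m$ \cite{KT}. Correspondingly, one sets $\cL_0\equiv\xi_0\equiv-\infty$, and replaces $0<\cL_1^\infty$ by $0\le\cL_1^\infty$ in Theorem~\ref{thm:main}. Nothing else changes: a BESQ is still almost surely positive at each fixed time after its start, $x^\alpha$ is integrable at $0$, and $\gamma=\alpha+2k>1$.

\end{document}
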